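\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{MainThm}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Gm}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title[Surface subgroups survive handlebody attachment]{A short proof that surface subgroups survive handlebody attachment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Easson's theorem that surface subgroups survive when handlebodies and solid tori are attached to a simple 3--manifold by high powers of suitable pseudo-Anosov and Anosov maps. One argument covers both cusps and geodesic boundary, with or without accidental parabolics. Its only area estimate is that a hyperbolic triangle has area less than $\pi$.
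\end{abstract}

\maketitle

\section{Introduction}

This paper concerns handlebody attachment, the analogue of Dehn filling for boundary components of arbitrary genus. All manifolds are orientable. A connected 3--manifold $M$ is \textsl{simple} if it is compact, irreducible, $\pa$--irreducible, atoroidal and acylindrical. If also $\pa M\neq\emptyset$ and $M\neq B^3$, then $M$ is \textsl{hyperbolic} by Thurston's theorem \cite{Morgan}: once the boundary tori are removed, it carries a complete hyperbolic metric of finite volume with totally geodesic boundary.

For each component $(\pa M)_\ell$ of $\pa M$, take a handlebody $H_\ell$ of the same genus and a homeomorphism $\phi_\ell\colon(\pa M)_\ell\to\pa H_\ell$. We count solid tori as handlebodies. Write $\Hc$ for the union of the $H_\ell$, and $M\cup_\phi\Hc$ for the closed manifold produced by these gluings.

A \textsl{surface subgroup} is a subgroup isomorphic to the fundamental group of a closed surface of genus at least two. A closed connected surface mapped into $M$ is \textsl{essential} if it is $\pi_1$--injective and cannot be homotoped into $\pa M$. In a hyperbolic manifold, such a surface has genus at least two. Cooper--Long--Reid \cite[Theorem 1.1]{CLR} proved that every simple $M\neq B^3$ with non-empty boundary contains one. The survival of essential surfaces under Dehn filling was studied by Cooper--Long \cite{CL}, Li \cite{Li}, Bart \cite{Bart}, Agol \cite{Agol} and Wu \cite{Wu}. Easson \cite{Easson} passed from solid tori to handlebodies with the theorem below. Laminations of full type are recalled in Definition~\ref{def:full}.

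\begin{MainThm}[Easson]\label{thm:subgroup}
Let $M\neq B^3$ be a simple 3--manifold with non-empty boundary. For each $\ell$, fix homeomorphisms $\phi'_\ell\colon(\pa M)_\ell\to\pa H_\ell$ and $h_\ell\colon\pa H_\ell\to\pa H_\ell$. Assume that $h_\ell$ is Anosov if $H_\ell$ is a solid torus, and otherwise is pseudo-Anosov with stable lamination of full type. Put $\phi_\ell=h_\ell^{N_\ell}\circ\phi'_\ell$.

Then there are integers $(N_\ell)_{\min}$ such that $\pi_1(M\cup_\phi\Hc)$ has a surface subgroup whenever $N_\ell\geq(N_\ell)_{\min}$ for every $\ell$.
\end{MainThm}

As in \cite{Easson}, this follows by applying a more precise statement to a surface supplied by Cooper--Long--Reid.

\begin{MainThm}\label{thm:inject}
Let $M$ be hyperbolic with non-empty boundary, let $\Sigma$ be an essential surface in $M$, and let $\phi_\ell=h_\ell^{N_\ell}\circ\phi'_\ell$ be as above. Then there are integers $(N_\ell)_{\min}$ such that $\Sigma$ is $\pi_1$--injective in $M\cup_\phi\Hc$ whenever $N_\ell\geq(N_\ell)_{\min}$ for every $\ell$.
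\end{MainThm}

This contains Theorem 2 of \cite{Easson}, which assumes that a finite cover of $\Sigma$ lifts to a non-peripheral embedded incompressible surface in a finite cover of $M$. Such a $\Sigma$ is essential: the kernel of $\pi_1(\Sigma)\to\pi_1(M)$ is finite, hence trivial, and a homotopy of $\Sigma$ into $\pa M$ would lift to the covers.

The proof has two ingredients. The first concerns a single handlebody. Given a coset of a finitely generated subgroup of infinite index in $\pi_1((\pa M)_\ell)$, we show in Sections~\ref{sec:seams} and~\ref{sec:coset} that none of its non-trivial elements dies in $H_\ell$ when $N_\ell$ is large.

The second, in Sections~\ref{sec:bigons} and~\ref{sec:area}, shows that finitely many such cosets account for every failure of injectivity. Suppose that a loop in $\Sigma$ bounds a disc meeting the handlebodies $n$ times. The rest of the disc straightens to $3n$ geodesic triangles, so at some depth in a collar of $\pa M$ its cross-section has length at most a constant times $n$. For a suitably minimal disc, this cross-section has a separate component for each of the $n$ holes. One of these components is short, and this places the corresponding hole in one of the cosets. Section~\ref{sec:proof} combines the two ingredients.

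Several ideas come from earlier work. The crossing of waves and seams in a finite cover is Easson's, and Lemma~\ref{lem:cross} is a weak form of \cite[Proposition 4.1]{Easson}, proved here in full. Scott's theorem was combined with lifted laminations by Scott--Swarup \cite{SS}. Estimating the area of a minimal punctured disc in a collar goes back to Lackenby \cite{Lackenby}, following Hass--Wang--Zhou \cite{HWZ}; related arguments for cusps are in \cite{Agol,Wu}, and punctured discs are triangulated and straightened in \cite{GM08}. Our coset condition is a version of the \textsl{wide fillings} of Groves--Manning \cite{GM21}, and Proposition~\ref{prop:bigon} is a Greendlinger-type lemma like \cite[Lemma 4.1]{AGM}.

The savings come from two steps. A commutator reduces the coset statement to a plain count of intersections. An induction over the loops which we call bigons then proves the filling statement directly. Unlike \cite{Easson}, we need no least-area surfaces, characteristic submanifolds or finite covers of $M$, no prior knowledge that $\pi_1(H_\ell)$ injects, and no separate argument for cusps.

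Two other routes are available today, and both rest on much deeper results. The results of \cite{GM21} could replace Sections~\ref{sec:bigons} and~\ref{sec:area}, but they depend on the relatively hyperbolic Dehn filling theorem \cite{Osin,GM08}, and the coset condition would still have to be verified. Theorem~\ref{thm:subgroup} alone can be deduced from \cite{Lackenby}, geometrization and the theorem of Kahn--Markovic \cite{KM}. We use none of these. Apart from the two existence theorems quoted above, we need only basic pseudo-Anosov dynamics, Scott's theorem on surface groups, and the geometric finiteness of $\pi_1(\Sigma)$. Each is stated where it is used.

\section{Crossing the seams of a lamination}\label{sec:seams}

In this section and the next, $H$ is a handlebody and $F=\pa H$. A \textsl{meridian} is any loop in $F$, simple or not, which is null-homotopic in $H$. A loop in a surface is \textsl{essential} if it is not null-homotopic there. Geometric intersection number is denoted by $i(\cdot,\cdot)$.

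If $F$ has genus at least two, give it a hyperbolic metric and make all pants curves and laminations geodesic. Let $P$ be one of the pieces obtained by cutting $F$ along a pants decomposition. A geodesic arc in $P$ with its ends on $\pa P$, possibly not embedded, is a \textsl{wave} if the ends lie on the same boundary circle, and a \textsl{seam} otherwise.

\begin{Def}[see \cite{Easson,Kobayashi}]\label{def:full}
A measured lamination $\lambda$ on $F$ is \textsl{of full type} if $F$ has a pants decomposition along meridians such that, for every piece $P$, the intersection numbers $a,b,c$ of $\lambda$ with the three circles of $\pa P$ satisfy the strict triangle inequalities.

We call $h\colon F\to F$ \textsl{admissible} if $F$ is a torus and $h$ is Anosov, or if $h$ is pseudo-Anosov with stable lamination of full type.
\end{Def}

As in \cite{Easson}, the stable lamination $\lambda$ of a pseudo-Anosov map $h$ is the attracting one. We use the following standard facts \cite{CB,FLP}.
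\begin{itemize}
\item The lamination $\lambda$ is minimal and filling, and has no isolated leaves.
\item For any essential simple closed curve $x$, each compact leaf segment of $\lambda$ is a limit, as $N\to\infty$, of segments of the geodesics homotopic to $h^N(x)$.
\item A lift of $h$ to a finite cover is pseudo-Anosov, and its stable lamination is the preimage of $\lambda$.
\end{itemize}

If $\lambda$ is of full type, it contains seams of all three kinds in every piece $P$. Indeed, a wave of $\lambda$ based on the first circle would separate the other two and force $a\geq b+c$. So there are no waves, and the seams have the positive weights $(a+b-c)/2$, $(b+c-a)/2$ and $(c+a-b)/2$.

\begin{Lem}\label{lem:cross}
Let $\hat h\colon\wh F\to\wh F$ be a lift of an admissible map to a finite cover of $F$. Let $x$ be an essential simple closed curve in $\wh F$, and let $j\in\mathbb N$. If $N$ is sufficiently large, then $i(\mu,\hat h^N(x))\geq j$ for every essential loop $\mu$ in $\wh F$ which projects to a meridian.
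\end{Lem}

\begin{proof}
If $F$ is a torus, the loops $\mu$ represent the non-zero multiples of a single class $\mu_0\in H_1(\wh F)$. Both eigenlines of $\hat h$ are irrational, so $|\mu_0\cdot\hat h^N(x)|\to\infty$, as required.

Otherwise, take a pants decomposition as in Definition~\ref{def:full}, and choose three seams of $\lambda$ in each piece, one of each kind. They have finitely many lifts $s$ to $\wh F$. Call an arc \textsl{parallel} to $s$ if it is homotopic to $s$ with its ends kept on the lifted pants curves. The stable lamination of $\hat h$ has no isolated leaves, so it contains $j$ disjoint arcs parallel to each $s$. For large $N$, so does the geodesic homotopic to $\hat h^N(x)$. Geodesics realize intersection numbers. It is therefore enough to make $\mu$ geodesic and find one $s$ such that $\mu$ meets every geodesic arc parallel to $s$ transversely.

Consider the projection of $\mu$ to $F$. If it crosses no pants curve, it lies in a piece $P$. It then meets a chosen seam, since these cut $P$ into discs. Suppose instead that it crosses a pants curve. The pants curves bound disjoint discs in $H$, which define a map from $H$ to their dual graph. The image of $\mu$ is a null-homotopic edge loop in this graph, so it backtracks. Thus the projection of $\mu$ contains a wave in some piece $P$. This wave meets the chosen seam joining the other two circles of $\pa P$, because cutting along that seam leaves an annulus.

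Now lift to $\Hb^2$. In both cases we obtain a lift $\wt\mu$ of $\mu$ and a lift $\wt P$ of $P$, in which $\wt\mu$ meets a lift $\wt s$ of a chosen seam. Since $\wt P$ is convex, $\wt\mu\cap\wt P$ is either all of $\wt\mu$ or just the lifted wave. Hence $\wt\mu$ crosses neither of the two boundary lines of $\wt P$ joined by $\wt s$. It therefore separates these lines or equals one of them, and every geodesic segment between them meets $\wt\mu$ transversely. Take $s$ to be the image of $\wt s$ in $\wh F$.
\end{proof}

\section{Keeping meridians out of a coset}\label{sec:coset}

Scott's theorem \cite{Scott} states that every finitely generated subgroup of $\pi_1(F)$ is the fundamental group of a compact $\pi_1$--injective subsurface of some finite cover of $F$.

\begin{Prop}\label{prop:coset}
Let $h$ be admissible, let $A\leq\pi_1(F)$ be finitely generated and of infinite index, and let $\gamma\in\pi_1(F)$. If $N$ is sufficiently large, there is no $k\in A\gamma\setminus\{1\}$ for which $h^N(k)$ is a meridian.
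\end{Prop}

\begin{proof}
If $F$ is a torus, $A$ consists of multiples of an essential simple closed curve $x$. Then $i(h^N(k),h^N(x))=i(k,x)=i(\gamma,x)$ for all $k\in A\gamma$, and Lemma~\ref{lem:cross} gives the result.

Otherwise, realize $A$ by a subsurface of a finite cover. As $A$ has infinite index, some essential simple closed curve misses this subsurface. Pass to a further finite cover $\wh F$ whose group $G$ is characteristic in $\pi_1(F)$, and let $x$ be a component of the preimage of that curve. Then $h$ lifts to $\hat h\colon\wh F\to\wh F$, and every element of $A\cap G$ is represented by a based loop in $\wh F$ missing $x$. Since $A\gamma$ is a finite union of cosets of $A\cap G$, we may assume that $A\leq G$.

Fix non-commuting elements $w_1,w_2\in G$, and let $k=a\gamma\neq1$ with $a\in A$. The centralizer of $k$ is cyclic, so for some $w\in\{w_1,w_2\}$ the commutator
\[
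[k,w]=a\cdot(\gamma w\gamma^{-1})\cdot a^{-1}\cdot w^{-1}
\]
is non-trivial. All four factors are loops in $\wh F$. The first and third miss $x$, and the other two come from a fixed finite list. Hence the essential loop $\mu=\hat h^N([k,w])$ satisfies
\[
i(\mu,\hat h^N(x))=i([k,w],x)<j
\]
for some $j$ independent of $k$ and $N$. If $h^N(k)$ is a meridian, then so is the projection $h^N([k,w])$ of $\mu$. Lemma~\ref{lem:cross} excludes this for large $N$.
\end{proof}

\section{The set of short bigons}\label{sec:bigons}

Let $M$ be hyperbolic. Nothing in this section depends on the attaching maps.

Adding funnels to the geodesic boundary gives a complete manifold $V=\Hb^3/\Gm$, where $\Gm=\pi_1(M)$. Identify $M$ with the compact submanifold of $V$ left after deleting the open funnels and small open horoball neighbourhoods of the cusps, and let $\wt M\subset\Hb^3$ be its preimage. Let $u\colon V\to[0,\infty)$ be the distance to $V\setminus M$. Choose $\ep>0$ so small that the $\ep$--neighbourhood of $\pa M$ in $M$ is a collar, and put
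\[
E=\{u<\ep\},\qquad L=3\pi/\ep.
\]
Thus $E$ deformation retracts to $\pa M$. Each component $B$ of its preimage in $\Hb^3$ is a horoball or the $\ep$--neighbourhood of a half-space, and so is convex. The components of the preimage of $\{u=0\}$ are convex too. The stabilizer $\Gm_B$ of $B$ is the fundamental group of the corresponding component of $\pa M$.

Let $S\leq\Gm$ be non-elementary and \textsl{geometrically finite}, meaning that every metric neighbourhood of the convex core of $\Hb^3/S$ has finite volume \cite{Bowditch}. Let $C\subset\Hb^3$ be a closed metric neighbourhood of the convex hull of its limit set, so large that the image of $C$ in $V$ contains $M$. Then $C$ is convex and $S$--invariant. Moreover $(C\cap\wt M)/S$ is compact. Indeed, it is closed in $\Hb^3/S$, and since $M$ is compact its points are centres of embedded balls of a fixed radius, all lying in a set of finite volume.

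\begin{Def}
A \textsl{bigon} is a loop $\sigma\beta$ in $V$, where $\sigma$ is the projection of a geodesic segment in $C$ and $\beta$ is a path in $E$. Either side may be constant. The bigon is \textsl{short} if $\beta$ lies in $M\cap E$ and has length at most $L$.
\end{Def}

There is no restriction on the length of $\sigma$. By the choice of $C$, every loop in $M\cap E$ is a bigon with $\sigma$ constant.

\begin{Lem}\label{lem:cosets}
There is a finite list of cosets $(S\cap\Gm_B)\gamma$, with $\gamma\in\Gm_B$ and $S\cap\Gm_B$ finitely generated, such that every short bigon contained in $E$ is freely homotopic in $E$ to an element of one of them.
\end{Lem}

\begin{proof}
Write $C\cap\wt M=SZ$ with $Z$ compact. Only finitely many components $B$ have closure meeting $Z$. For each of these, put $A=S\cap\Gm_B$ and $X=C\cap\wt M\cap\overline B$. If $g\in S$ and $gZ$ meets $X$, then $g^{-1}B$ is one of the same finitely many components. Such elements $g$ therefore lie in finitely many right cosets of $A$, and so $X=AZ'$ for some compact $Z'$.

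It follows that $A$ is finitely generated. If $B$ is a horoball, then $A\leq\mathbb Z^2$. If not, $\wt M\cap\overline B$ is the intersection of $\overline B$ with a half-space, so $A$ acts properly and cocompactly on the non-empty convex set $X$.

A short bigon in $E$ lifts to a segment $[p,p']\subset C$ followed by a path in $\wt M$ of length at most $L$ from $p'$ to $kp$, where $k\in\Gm$. This lift lies in a single component $B$, so $k\in\Gm_B$. After translating by $S$, we may assume that $p\in Z$. Then $B$ is one of the components above and $p'\in X$, so $a^{-1}p'\in Z'$ for some $a\in A$. The element $\gamma=a^{-1}k$ of $\Gm_B$ moves a point of $Z$ to within $L$ of $Z'$. There are only finitely many such elements, and $k\in A\gamma$.
\end{proof}

\section{Finding a short meridian}\label{sec:area}

Now attach the handlebodies by arbitrary maps $\phi_\ell$. A handlebody minus a spine is a half-open collar of its boundary, so we may regard $V$ as the complement in $M\cup_\phi\Hc$ of the spines. The set $\Hc^+=\Hc\cup E$ is a collared copy of $\Hc$. We now use the word \textsl{meridian} for any loop in $E$ which is null-homotopic in $\Hc^+$. A meridian is \textsl{essential} if it is not null-homotopic in $E$, or equivalently in $V$.

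\begin{Def}
A \textsl{diagram with $n$ holes} for a loop in $V$ is a map $f\colon Q\to V$, where $Q$ is a disc $D$ with $n$ holes, which sends $\pa D$ to the given loop and the boundary of each hole to a meridian.
\end{Def}

Every loop in $V$ which is null-homotopic in $M\cup_\phi\Hc$ has a diagram: make a spanning disc transverse to the spines, and delete small discs about the intersection points.

\begin{Prop}\label{prop:bigon}
Suppose that no short bigon is an essential meridian. Then every bigon which is null-homotopic in $M\cup_\phi\Hc$ is a meridian.
\end{Prop}

\begin{proof}
Suppose not. Among all diagrams for all bigons which are not meridians, choose one, $f\colon Q\to V$, with the least number $n$ of holes. Let $\sigma\beta$ be its bigon, and use the same letters for the two corresponding arcs of $\pa D$. Thus
\begin{equation}\tag{$*$}
\text{every bigon having a diagram with fewer than $n$ holes is a meridian.}
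\end{equation}
We have $n\geq1$. Otherwise $\sigma\beta$ lifts to a loop in $\Hb^3$. The convex component $B$ containing the lift of $\beta$ then contains the whole loop, so $\sigma\beta$ is null-homotopic in $E$ and is a meridian.

\medskip
\noindent\textbf{Step 1: choosing a level.}
Homotope the boundaries of the holes within $E$ into $\{u=0\}$. Triangulate $Q$, allowing loops and multiple edges, with one vertex on each hole, one at each end of $\sigma$, and no others. Since $\chi(Q)=1-n$, there are $3n$ triangles. Straighten $f$ relative to the vertices, so that each triangle lifts to a smoothly parametrized geodesic triangle in $\Hb^3$, possibly degenerate. This preserves $\sigma$. By convexity, it moves $\beta$ within $E$ and the boundaries of the holes within $\{u=0\}$. So we still have a diagram for a bigon which is not a meridian.

Let $\Lambda_t=(u\circ f)^{-1}(t)$. On $\{0<u<\ep\}$ the function $u$ is smooth with unit gradient. The coarea formula, applied on each triangle, gives
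\[
\int_0^\ep\operatorname{Length}(f|_{\Lambda_t})\,dt\ \leq\ \operatorname{Area}(f)\ <\ 3\pi n.
\]
By Sard's theorem, we can therefore fix $t\in(0,\ep)$ which is not a value of $u\circ f$ at a vertex, is a regular value on each edge and triangle, and satisfies
\begin{equation}\tag{$**$}
\operatorname{Length}(f|_{\Lambda_t})\leq nL.
\end{equation}
Then $Q_t=\{u\circ f\leq t\}$ is a compact subsurface of $Q$ which maps into $E$ and contains the boundaries of all the holes. Its frontier is the properly embedded 1--manifold $\Lambda_t$, which maps into $M\cap E$.

\medskip
\noindent\textbf{Step 2: enclosing a hole.}
Let $q$ be the boundary of a hole, and let $R$ be the component of $Q_t$ containing it. Then $R$ misses $\beta$. For otherwise we could cut $Q$ along an arc in $R$ from $\beta$ to $q$. This would give a diagram with $n-1$ holes for a bigon $\sigma\beta'$, where $\beta'$ is $\beta$ with a meridian inserted. By $(*)$, $\sigma\beta'$ would be a meridian, and hence so would $\sigma\beta$.

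Each component $c$ of the frontier of $R$ is therefore a circle, or an arc with both ends on $\sigma$. It cuts off from $D$ a unique disc $D_c$ disjoint from $\beta$. The loop $f|_{\pa D_c}$ is a bigon whose second side is $f|_c$, and $f|_{D_c\cap Q}$ is a diagram for it.

Exactly one of these components, say $c(q)$, separates $R$ from $\beta$. The disc $\Delta=D_{c(q)}$ is the union of $R$, the holes adjoining $R$, and the discs $D_c$ with $c\neq c(q)$. Each of the latter discs misses $q$, so its boundary maps to a meridian by $(*)$. The boundaries of the holes also map to meridians. Hence $f|_R$ extends to a map $\Delta\to\Hc^+$, and $f|_{\pa\Delta}$ is a meridian.

\medskip
\noindent\textbf{Step 3: counting.}
Any meridian has a diagram with one hole, and an inessential meridian has one with none. Substituting such a diagram for $f|_{\Delta\cap Q}$ gives a new diagram for $\sigma\beta$. By the minimality of $n$, the meridian $f|_{\pa\Delta}$ is essential, and the only hole in $\Delta$ is the one bounded by $q$.

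In particular $c(q)$ determines $q$, so the $n$ holes give $n$ distinct components $c(q)$ of $\Lambda_t$. By $(**)$, the image of one of them has length at most $L$. The corresponding loop $f|_{\pa\Delta}$ is both a short bigon and an essential meridian, contrary to hypothesis.
\end{proof}

\section{Proof of main theorem}\label{sec:proof}

We first combine the two ingredients for a general subgroup, and then specialize to surfaces.

\begin{Thm}\label{thm:general}
Let $M$ and $\phi_\ell=h_\ell^{N_\ell}\circ\phi'_\ell$ be as in Theorem~\ref{thm:inject}. Let $S\leq\Gm$ be non-elementary and geometrically finite, and suppose that $S\cap\Gm_B$ has infinite index in $\Gm_B$ for every $B$. Then there are integers $(N_\ell)_{\min}$ such that $S$ injects into $\pi_1(M\cup_\phi\Hc)$ whenever $N_\ell\geq(N_\ell)_{\min}$ for every $\ell$.
\end{Thm}

\begin{proof}
Each coset in Lemma~\ref{lem:cosets} lies in the fundamental group of some $(\pa M)_\ell$. Transfer it to $\pa H_\ell$ by $\phi'_\ell$ and apply Proposition~\ref{prop:coset} with $h=h_\ell$. Choose $(N_\ell)_{\min}$ large enough for the finitely many cosets belonging to $(\pa M)_\ell$. If $N_\ell\geq(N_\ell)_{\min}$ for every $\ell$, then no short bigon is an essential meridian.

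Suppose that $g\in S$ dies in $M\cup_\phi\Hc$. Take $p\in C$ lying over a point of $M\cap E$. The segment $[p,gp]\subset C$ projects to a short bigon, with constant second side, which represents $g$. By Proposition~\ref{prop:bigon} this bigon is a meridian. Being short, it is inessential, and so $g=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inject}]
We check the hypotheses of Theorem~\ref{thm:general} for $S=\pi_1(\Sigma)$, which is non-elementary since $\Sigma$ has genus at least two.

Geometric finiteness comes from the same two classical results as in \cite{Easson}. If $V$ has a funnel, we use Thurston's theorem that finitely generated subgroups of a geometrically finite Kleinian group of infinite covolume are geometrically finite \cite[Theorem 3.11]{MT}. If not, $V$ has finite volume. By Bonahon \cite{Bonahon} and Thurston, a closed $\pi_1$--injective surface in $V$ is then geometrically finite or a virtual fibre (see \cite[Theorem 1.7]{BC}). A closed surface cannot be a virtual fibre of the non-compact manifold $V$.

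Suppose that $S\cap\Gm_B$ has finite index in $\Gm_B$. Then it is not free, so it has finite index in $S$ as well. Hence $S$ and $\Gm_B$ have the same limit set, which must be the circle at infinity of a plane in $\pa\wt M$. So $S$ preserves this plane, and $\Sigma$ is homotopic into $\pa M$. This is impossible, as $\Sigma$ is essential.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subgroup}]
The manifold $M$ is hyperbolic by Thurston's theorem, and it contains an essential surface $\Sigma$ by \cite{CLR}. By Theorem~\ref{thm:inject}, $\pi_1(\Sigma)$ is a surface subgroup of $\pi_1(M\cup_\phi\Hc)$ once every $N_\ell$ is large enough.
\end{proof}

\end{document}
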